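\documentclass[twoside, 12pt, a4paper]{amsart}
\usepackage[a4paper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title[The Torsion Index of the Powers of the Fundamental Ideal]{The Torsion Index of the Powers of the Fundamental Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Totaro's computation of the torsion index of the spin groups gives the optimal bound for the gcd of the degrees of the splitting fields of a $2n$-dimensional quadratic form in $I^3$. We find the optimal bound for every power $I^k$ of the fundamental ideal of the Witt ring. To do so, we determine the ring of those integral cycles on the maximal orthogonal grassmannian which are rational for all forms in $I^k$. This gives an exact formula for the bound in terms of the staircase character of a symmetric group. For fixed $k\geq 3$, the exponent of the bound is $n-\big(\frac{k-1}{(k-2)!}+o(1)\big)(\log_2 n)^{k-2}$, and we also find the next term. In dimensions less than $2^{k+1}$ we compute the bound in closed form.
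\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a non-degenerate quadratic form of dimension $2n$ over a field $F$ of characteristic different from $2$. Its \emph{index}
\[
\ind(q)=\gcd\{\,[K:F] \mid K/F \text{ is finite and } q_K \text{ is hyperbolic}\,\}
\]
is a power of $2$. Write $I^k(F)$ for the $k$-th power of the fundamental ideal of the Witt ring of $F$. For $k,n\geq 2$, we define the \emph{torsion index of $I^k$ in dimension $2n$} as
\[
\tau(I^k_{2n})=\operatorname{lcm}\{\,\ind(q)\mid \operatorname{char}F\neq 2,\ q\in I^k(F),\ \dim q=2n\,\},
\]
and we write $\tau_2(I^k_{2n})$ for its $2$-adic valuation.

The forms in $I^2$ and in $I^3$ are those given by torsors under $\SO(2n)$ and $\Spin(2n)$. So in these two cases we get Grothendieck's torsion indexes of these groups. It is classical that $\tau_2(I^2_{2n})=n-1$. The case $k=3$ was settled by Totaro.

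\begin{theorem}[{\cite[Theorem 0.1]{TSpin}}]\label{thm:totaro}
The exponent $\tau_2(I^3_{2n})=\tau_2(\Spin(2n))$ is equal to $n-1-\lfloor\log_2(\binom n2+1)\rfloor$ or to this number plus one.
\end{theorem}

Totaro also decided, for each $n$, which of the two values occurs. His computation has been carried over to the adjoint groups in \cite{TE8} and to partial splitting in \cite{DKM}. Baek and Devyatov \cite{BD}, whose paper was our starting point, used it to bound the torsion index of the half-spin groups. In all these works an algebraic group supplies a generic torsor, and the characteristic classes of a parabolic subgroup supply the rational cycles on the corresponding flag variety.

For $k\geq 4$ no group is known to play this role, and in general no generic form in $I^k$ is available. Harvey and Karpenko \cite{HK1} proved that $\tau(I^k_{2n})=2$ when $k\geq 3$ and $2n=2^k+2^{k-1}$. In \cite{HK2} they approximate the missing generic form by a sequence of forms, and in this way they define and study its reduced Chow ring, the indexes of its grassmannians, and its $J$-invariant. In this paper we compute the ring of rational cycles and the index of the maximal grassmannian for all $k$ and $n$.

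Let $S_2(i)$ be the number of ones in the binary expansion of $i$. Having fixed $k\geq 2$, we call a positive integer \emph{sparse} if it belongs to
\[
A=\{\,i\geq 1\mid S_2(i)\leq k-2\,\},
\]
and \emph{dense} otherwise. Let $X_q$ be a connected component of the variety of $n$-dimensional totally isotropic subspaces of $q\in I^2(F)$, and let $\bar X_q$ be its base change to an algebraic closure. A class is \emph{rational} if it lies in the image of $\CH(X_q)\to\CH(\bar X_q)$. Let $E$ be the tautological bundle on $X_q$, and let $N_j(E^*)$ be the sum of the $j$-th powers of the Chern roots of its dual. This class is divisible by $2$ in the torsion-free ring $\CH(\bar X_q)$.

\begin{theorem}\label{thm:ring}
Let $k,n\geq 2$. For every $2n$-dimensional form $q\in I^k(F)$, the classes $\frac12N_j(E^*)$ with $j$ odd and sparse are rational. There is such a form $q$, over an extension of $\C$, for which these classes and the Chern classes of $E$ generate the ring of rational classes.
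\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:rational} and \ref{prop:generic}.
\end{proof}

For a partition $\lambda$ with $a_j$ parts equal to $j$, put $z_\lambda=\prod_j j^{a_j}a_j!$. Let $\chi^\delta$ be the irreducible character of the symmetric group on $\binom n2$ letters attached to the staircase $\delta=(n-1,\ldots,2,1)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $k,n\geq 2$,
\begin{equation}\label{eq:exact}
\tau_2(I^k_{2n})=n-1-\max_\lambda\Big(\sum_{j\in A}S_2(a_j)-v_2\big(\chi^\delta(\lambda)/z_\lambda\big)\Big),
\end{equation}
where $\lambda$ runs over the partitions of $\binom n2$ into odd parts with $\chi^\delta(\lambda)\neq0$. If $k\geq 3$ is fixed and $L=\log_2n$ tends to infinity, then
\begin{equation}\label{eq:asymptotic}
\tau_2(I^k_{2n})=n-\frac{k-1}{(k-2)!}\,L^{k-2}+\frac{k-3}{(k-3)!}\,L^{k-3}\log_2L+O(L^{k-3}).
\end{equation}
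\end{theorem}
\begin{proof}
See Corollaries \ref{cor:exact} and \ref{cor:asymptotic}.
\end{proof}

For $k=3$, formula \eqref{eq:asymptotic} reads $n-2L+O(1)$, in agreement with Theorem \ref{thm:totaro}. The next case is
\[
\tau_2(I^4_{2n})=n-\tfrac32L^2+L\log_2L+O(L).
\]
In particular, however deep a fixed power of the fundamental ideal is, it contains forms of dimension $2n$ all of whose finite splitting fields have degree at least $2^{n-o(n)}$.

We do not have a closed expression for the maximum in \eqref{eq:exact} in general, but we do below dimension $2^{k+1}$. In this range, the nonzero anisotropic forms in $I^k$ have dimensions $2^{k+1}-2^{k+1-h}$ with $1\leq h\leq k$, by \cite{Holes}.

\begin{theorem}\label{thm:small}
Let $k\geq 2$ and $2n=2^{k+1}-2^{k+1-h}$. Then
\[
\tau_2(I^k_{2n})=\begin{cases}\lceil h/2\rceil&\text{if }1\leq h<k,\\ \lfloor k/2\rfloor+1&\text{if }h=k.\end{cases}
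\]
\end{theorem}
\begin{proof}
See Corollary \ref{cor:small}.
\end{proof}

The case $h=2$, $k\geq 3$ is the theorem of Harvey and Karpenko quoted above. The first values of $\tau(I^k_{2n})$ are as follows.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$h$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
$k=3$&$2$&$2$&$4$&&&\\ \hline
$k=4$&$2$&$2$&$4$&$8$&&\\ \hline
$k=5$&$2$&$2$&$4$&$4$&$8$&\\ \hline
$k=6$&$2$&$2$&$4$&$4$&$8$&$16$\\ \hline
\end{tabular}
\end{center}
\medskip

One consequence is that Rost's description of the $14$-dimensional forms in $I^3$ as transfers fails for the forms of dimension $2^{k+1}-2$ in $I^k$, for every $k\geq 4$ (Remark \ref{rmk:rost}).

The reduction of Theorem \ref{thm:ring} modulo $2$ is a statement about Vishik's $J$-invariant \cite{Vishik}. For forms in $I^k$ this invariant is studied in \cite{HK2} and \cite{Jinv}, and we claim no priority for that consequence. The index depends on the integral ring. Rationality modulo $2$ by itself saves about $L^{k-2}/(k-2)!$ in the exponent, which is $k-1$ times less than the true saving.

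The first half of Theorem \ref{thm:ring} rests on two theorems of Sechin and Semenov \cite{SS} on Morava $K$-theory. They apply in small codimension, and Steenrod operations carry the conclusion to all codimensions. For the second half we use forms obtained by partially splitting a generic sum of Pfister forms, a construction that goes back to Vishik (see \cite[\S7]{Holes}, and compare \cite{HK2}). We bound their rational cycles by equivariant singular cohomology, first modulo $2$, and then integrally by means of a coproduct. The link between the $J$-invariant and Stiefel--Whitney classes appears in a motivic form in \cite{SV}, and a digit condition like ours governs the cohomology of the connective covers of $BO$ \cite{Stong}. Finally, the estimates use an extension of Totaro's decomposable subsets (\cite[\S5]{TSpin}, \cite[\S3]{BD}).

\section{Preliminaries}

In this section we present the Chow ring of $\bar X_q$ as a quotient of a polynomial ring $\hat R$, introduce the subrings $R_k\subset\hat R$ which will turn out to describe $I^k$, and compute products in $R_2$ modulo $2$.

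Put $\Lambda=\Z_{(2)}$. Since $q$ splits over an extension of $2$-power degree, rationality can be tested after localization at $2$. So \emph{from now on, Chow groups have coefficients in $\Lambda$}. We write $\int$ for the degree of a $0$-cycle. Intervals consist of integers. The letters $J$ and $M$ denote finite sets of positive integers, and $\deg J$ is the sum of the elements of $J$. For any family $x_1,x_2,\ldots$ we put $x(J)=\prod_{i\in J}x_i$.

\subsection{The Chow ring of the maximal orthogonal grassmannian}

Let $X=X_q$, let $Q$ be the projective quadric of $q$, and let $f:\mathbb P(E)\to X$ and $g:\mathbb P(E)\to Q$ be the projections. If $l_a$ is the class of an $a$-dimensional linear subspace of $\bar Q$, set
\begin{equation}\label{eq:ei}
e_i=f_*g^*(l_{n-1-i})\in\CH^i(\bar X)\qquad(1\leq i\leq n-1),
\end{equation}
and $e_i=0$ for $i\geq n$. By \cite[\S86]{EKM}, the products $e(M)$ with $M\subset[1,n-1]$ form a basis of $\CH(\bar X)$, the product $e([1,n-1])$ is the class of a point, and $c_i(E^*)=2e_i$ for $i\geq1$. In particular $\dim X=\binom n2$. The exact sequence $0\to E\to\mathcal O^{2n}\to E^*\to0$ shows that $N_j(E^*)$ vanishes in $\CH(\bar X)$ for even $j$. It also shows that the $2n$-th power of each Chern root is zero, so that
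\begin{equation}\label{eq:vanish}
N_j(E^*)=0\quad\text{for } j\geq 2n.
\end{equation}

Let $\hat R=\Lambda[p_1,p_3,p_5,\ldots]$ be the polynomial ring with $\deg p_j=j$. For $i=2^bj$ with $j$ odd, put
\[
x_i=p_j^{2^b},\qquad y_i=2x_i.
\]
Expanding the exponents in base $2$, we see that every monomial $\prod_jp_j^{a_j}$ equals $x(J)$ for a unique $J$. For this $J$,
\begin{equation}\label{eq:digits}
|J|=\sum_jS_2(a_j),\qquad |J\cap A|=\sum_{j\in A}S_2(a_j).
\end{equation}
Since $v_2(a!)=a-S_2(a)$, the product $\prod_j y_j^{a_j}/a_j!$ is a unit multiple of $y(J)$. Define $c_0=1,c_1,c_2,\ldots$ by
\[
c(t)=\sum_{i\geq0}c_it^i=\exp\Big(\sum_{j\text{ odd}}y_jt^j/j\Big).
\]
Then
\begin{equation}\label{eq:cy}
c_i=\sum_{\deg J=i}u_J\,y(J)\quad\text{with } u_J\in\Lambda^\times.
\end{equation}
In particular, for $i\geq 1$ the element $c_i/2$ lies in $\hat R$ and is congruent to $x_i$ modulo $2\hat R$.

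By Newton's formulas $N_j(E^*)\in2\CH(\bar X)$, and the ring homomorphism
\[
\varphi_n:\hat R\to\CH(\bar X),\qquad p_j\mapsto\tfrac12N_j(E^*),
\]
takes $c_i$ to $c_i(E^*)$. Thus
\begin{equation}\label{eq:phi}
\varphi_n(c_i)=2e_i,\qquad \varphi_n(x_i)\equiv e_i\pmod 2\qquad(i\geq1).
\end{equation}
It follows that $\varphi_n$ is surjective, and that it is bijective in degrees less than $n$.

\subsection{Subrings of $\hat R$}

Let $R_k\subset\hat R$ be the $\Lambda$-subalgebra generated by all the $y_i$ and by the $x_i$ with $i$ sparse. We get a chain $R_2\subset R_3\subset\cdots\subset\hat R$. As $x_i^2=x_{2i}$ and $S_2(2i)=S_2(i)$, the elements
\begin{equation}\label{eq:basis}
2^{|J\setminus A|}\,x(J)=2^{-|J\cap A|}\,y(J)
\end{equation}
form a basis of $R_k$. In particular, the $y(J)$ form a basis of $R_2$.

\begin{lemma}\label{lem:Rtwo}
The products $c(M)$ form a basis of $R_2$, and
\[
R_2/2R_2=\F_2[c_1,c_2,\ldots]/(c_1^2,c_2^2,\ldots).
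\]
The algebra $R_k$ is generated by the $c_i$ and the $p_j$ with $j$ odd and sparse.
\end{lemma}
\begin{proof}
By \eqref{eq:cy} and induction, $\Lambda[c_1,\ldots,c_i]=\Lambda[y_1,\ldots,y_i]$ for all $i$. This gives the last assertion. The identity $c(t)c(-t)=1$ yields
\begin{equation}\label{eq:square}
c_i^2/2=\sum_{0\leq a<b,\ a+b=2i}\pm\,c_ac_b .
\end{equation}
Hence the $c(M)$ span $R_2/2R_2$. In each degree their number is the rank of $R_2$, so they form a basis.
\end{proof}

For $\deg J=\binom n2$, let $\gamma_J\in\Lambda$ be the coefficient of $c([1,n-1])$ in $y(J)$.

\begin{lemma}\label{lem:degree}
For a homogeneous $z\in R_2$ of degree $\binom n2$, the number $\int\varphi_n(z)$ is $2^{n-1}$ times the coefficient of $c([1,n-1])$ in $z$. Moreover, if $x(J)=\prod_jp_j^{a_j}$ has degree $\binom n2$ and $\lambda$ is the partition with $a_j$ parts equal to $j$, then
\[
v_2(\gamma_J)=v_2\big(\chi^\delta(\lambda)/z_\lambda\big).
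\]
\end{lemma}
\begin{proof}
Every $M\neq[1,n-1]$ of degree $\binom n2$ has an element $\geq n$. So the first assertion follows from \eqref{eq:phi}.

For the second, view the $p_j$ as power sums and write $p_\lambda=x(J)$. The map $\varphi_n$ takes the Schur $P$-function $P_\mu$ to the corresponding Schubert class if $\mu\subset\delta$, and to zero otherwise \cite[\S6]{Pragacz}. So $\int\varphi_n(p_\lambda)$ is the coefficient of $P_\delta$ in $p_\lambda$. By \cite[III.8]{Mac}, the bases $P_\mu$ and $2^{\ell(\mu)}P_\mu$ are dual for the pairing in which the $p_\lambda$ are orthogonal and $\langle p_\lambda,p_\lambda\rangle=2^{-\ell(\lambda)}z_\lambda$. Here $\ell$ is the number of parts. Also, $P_\delta$ is the Schur function $s_\delta=\sum_\lambda\chi^\delta(\lambda)p_\lambda/z_\lambda$ \cite[III.8, Example 3]{Mac}. Hence $\int\varphi_n(p_\lambda)=2^{n-1-\ell(\lambda)}\chi^\delta(\lambda)$, that is, $\gamma_J=2^{|J|-\ell(\lambda)}\chi^\delta(\lambda)$. Finally, $v_2(z_\lambda)=\ell(\lambda)-|J|$ by \eqref{eq:digits}.
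\end{proof}

\subsection{Some relations in $R_2/2R_2$}

Take variables $t_j$ for odd $j$, and put $t_{2^bj}=t_j^{2^b}$. A \emph{decomposition} of $M$ is a partition of $M$ into blocks with one or two elements. Its \emph{weight} is the monomial $\prod t_{\deg B}$, where $B$ runs over the blocks. The decompositions whose weight is a power of $t_1$ are the ones used in \cite[\S5]{TSpin} and \cite[\S3]{BD}, and the next lemma extends the computation made there for the powers of $c_1$.

\begin{lemma}\label{lem:decomp}
The coefficient of $c(M)$ in $y(J)$ is congruent modulo $2$ to the number of decompositions of $M$ of weight $t(J)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Rtwo}, we have to show that
\begin{equation}\label{eq:generating}
\sum_Jy(J)\,t(J)\equiv\prod_{a\geq1}(1+t_ac_a)\prod_{1\leq a<b}(1+t_{a+b}c_ac_b),
\end{equation}
where congruences of power series are taken coefficientwise modulo $2R_2$.

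The ring $R_2$ is the free divided power algebra on $y_1,y_3,\ldots$. So $\exp(tz)\in R_2[[t]]$ for every $z\in R_2$ without constant term. For two such elements $z,z'$ and for $u\in\Lambda^\times$ we have
\begin{gather*}
\exp(utz)\equiv\exp(tz),\qquad \exp(tzz')\equiv1+tzz',\\
\exp(tz)\equiv(1+tz)\exp(t^2z^2/2).
\end{gather*}
The second congruence holds because $(zz')^a/a!=a!\cdot(z^a/a!)(z'^a/a!)$. The third holds because $(2a)!$ and $(2a+1)!$ are odd multiples of $2^aa!$.

Say that $z$ has \emph{type} $i$ if $z=\sum u_ac_ac_{i-a}$, with the sum over $0\leq a<i/2$ and all $u_a\in\Lambda^\times$. For such a $z$, the three congruences give
\begin{equation}\label{eq:step}
\exp(t_iz)\equiv\exp(t_{2i}c_i^2/2)\cdot(1+t_ic_i)\prod_{1\leq a<i/2}(1+t_ic_ac_{i-a}).
\end{equation}
By \eqref{eq:square}, $c_i^2/2$ has type $2i$. For odd $j$, the element $y_j$ has type $j$, since the identity $\sum_{j\text{ odd}}y_jt^j=tc'(t)c(-t)$ gives $y_j=\sum_{0\leq a<j/2}\pm(j-2a)c_ac_{j-a}$. Now apply \eqref{eq:step} to $\exp(t_jy_j)$ with $i=j,2j,4j,\ldots$ in turn, and multiply over all odd $j$. The result is the right side of \eqref{eq:generating}. On the other hand, $\prod_j\exp(t_jy_j)$ is congruent to the left side.
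\end{proof}

\begin{corollary}\label{cor:initial}
Suppose that every set $M$ with $|M|\geq2$ and $\deg M\in J$ meets $J$. Then $y(J)\equiv c(J)\pmod{2R_2}$.
\end{corollary}
\begin{proof}
Let $i\in J$. By Lemma \ref{lem:decomp}, $y_i-c_i$ is congruent to a sum of terms $c(M)$ with $|M|\geq2$ and $\deg M=i$. Each such $M$ meets $J\cap[1,i-1]$, so $c(J\cap[1,i-1])\,y_i\equiv c(J\cap[1,i])$. Now use induction on $i$.
\end{proof}

\section{Main results}

We first show that $\varphi_n(R_k)$ consists of rational classes for every $q\in I^k$. We then construct a form with no other rational classes, and finally we estimate the degrees of the $0$-cycles in $\varphi_n(R_k)$.

\subsection{Rational classes}

For $r\geq1$ and a field $F$ of characteristic $0$, let $K(r)^*$ be the $r$-th algebraic Morava $K$-theory at the prime $2$. It is a free oriented cohomology theory in the sense of \cite{LM}, with coefficient ring $\Lambda[v^{\pm1}]$, where $\deg v=1-2^r$. We need the following results of Sechin and Semenov.

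\begin{theorem}[{\cite[Proposition 6.18 and Theorem 7.19]{SS}}]\label{thm:SS}
Let $\operatorname{char}F=0$.
\begin{enumerate}
\item If $q\in I^{r+2}(F)$, then the $K(r)$-motive of the quadric $Q$ is a sum of Tate motives.
\item Let $Y$ be a smooth projective geometrically cellular variety such that $K(r)^*(Y)\to K(r)^*(\bar Y)$ is bijective. Then $\CH^j(Y)$ has no $2$-torsion for $j\leq2^r-1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:low}
Let $\operatorname{char}F=0$ and $q\in I^{r+2}(F)$ with $r\geq1$. Then the map $\CH^j(X_q)\to\CH^j(\bar X_q)$ is bijective for $1\leq j\leq2^r-1$.
\end{lemma}
\begin{proof}
Put $X=X_q$. We filter $K(r)^*$ by the codimension of support. The $i$-th term is generated over $\Lambda[v^{\pm1}]$ by the classes $[\tilde Z]$ of resolutions of subvarieties $Z$ of codimension at least $i$. For the cellular variety $\bar X$, the associated graded ring is $\CH(\bar X)[v^{\pm1}]$; see \cite[\S\S4.4, 4.5]{LM}.

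By Theorem \ref{thm:SS}(1), all of $K(r)^*(\bar Q)$ is defined over $F$. So formula \eqref{eq:ei}, read in $K(r)^*$, gives lifts of the $e_i$ which are defined over $F$. These lifts generate the algebra $K(r)^*(\bar X)$. Hence $K(r)^*(X)\to K(r)^*(\bar X)$ is surjective.

By the K\"unneth formula for $\bar X$, there are therefore $a_i,b_i\in K(r)^*(X)$ such that the correspondence $\varepsilon=\Delta_X-\sum a_i\times b_i$ vanishes over $\bar F$. By Rost nilpotence for projective homogeneous varieties in free theories \cite{GV}, $\varepsilon$ is nilpotent. Suppose that $z\in K(r)^*(X)$ vanishes over $\bar F$. Then the push-forward of each $za_i$ to the point is zero, because it can be computed over $\bar F$. Thus $\varepsilon_*(z)=z$, and so $z=0$. We may now apply Theorem \ref{thm:SS}(2). The kernel of $\CH^j(X)\to\CH^j(\bar X)$ is a torsion group, hence it is zero.

For surjectivity, lift a given class in $\CH^j(\bar X)$ to an element of degree $j$ in the $j$-th term of the filtration of $K(r)^*(\bar X)$. The lift comes from a sum $\sum_Z\alpha_Zv^{s}[\tilde Z]\in K(r)^j(X)$, where $\alpha_Z\in\Lambda$ and $\operatorname{codim}Z=j+s(2^r-1)$. Since $j\leq2^r-1$, a term with $s<0$ must have $Z=X$, and its coefficient is zero because the lift vanishes at the generic point. The terms with $s>0$ lie deeper in the filtration. So the given class is the image of $\sum_{\operatorname{codim}Z=j}\alpha_Z[Z]$.
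\end{proof}

\begin{proposition}\label{prop:rational}
Let $\operatorname{char}F\neq2$ and $q\in I^k(F)$. Then $N_j(E^*)\in2\CH^j(X_q)$ for every sparse $j$. Consequently, all elements of $\varphi_n(R_k)$ are rational.
\end{proposition}
\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:Rtwo}. To prove the first, suppose to begin with that $\operatorname{char}F=0$, and use induction on $j$.

If $j=2^a-1$, then $a\leq k-2$. As $N_j(E^*)$ is divisible by $2$ over $\bar F$, the claim follows from Lemma \ref{lem:low}. Otherwise, for some $b\geq0$, the power $2^{b+1}$ occurs in the binary expansion of $j$ and $2^b$ does not. Then $j'=j-2^b$ is sparse and $\binom{j'}{2^b}$ is odd. By the splitting principle, the Steenrod operation on $\CH(X_q)/2$ which raises the codimension by $2^b$ \cite{Brosnan} takes $N_{j'}(E^*)$ to $\binom{j'}{2^b}N_j(E^*)$. The former class is zero modulo $2$ by induction, hence so is $N_j(E^*)$.

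If $F$ has odd characteristic, take a complete discrete valuation ring $O$ of characteristic $0$ with residue field $F$, and lift $q$ to a form $\tilde q$ over $O$. Since $W(O)=W(F)$ and Pfister forms lift, $\tilde q$ lies in $I^k$ of the fraction field. The variety $X_q$ and the bundle $E$ lift to a smooth projective $O$-scheme with a vector bundle. We conclude by applying the specialization homomorphism \cite[\S20.3]{Fulton}.
\end{proof}

\subsection{Irrational classes}

Fix $d\geq1$ and $N\geq2d$, and put $m=2^{k-1}N$, so that $m>d$. Let $G$ be the product of $N$ copies of $(\Z/2)^k$. Let $V$ be the orthogonal sum of the real regular representations of these $N$ factors. Since $k\geq2$, we get an embedding $G\subset\SO(V)$, where $\dim V=2m$. Let $Y$ be a component of the maximal orthogonal grassmannian of $V\otimes\C$. The group $G$ acts on $Y$, and it acts trivially on the singular cohomology $H^*(Y;\Lambda)=\CH(Y)$.

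Write $H=H^*(BG;\F_2)$. This is a polynomial ring in $N$ groups of $k$ variables. Let $w_i\in H$ be the Stiefel--Whitney classes of $V$, and let $\mathfrak a_i=(w_3,w_5,\ldots,w_{2i+1})\subset H$, with $\mathfrak a_0=0$. Note that $w_1=0$.

\begin{lemma}\label{lem:regular}
Let $1\leq i\leq d$. If $i$ is sparse, then $w_{2i+1}\in\mathfrak a_{i-1}$. If $i$ is dense, then $w_{2i+1}$ is not a zero divisor in $H/\mathfrak a_{i-1}$.
\end{lemma}
\begin{proof}
For $l\geq1$, let $g_l\in\F_2[\xi_1,\ldots,\xi_k]$ be the sum of the $l$-th powers of all linear forms. If $l=\sum_{b\in D}2^b$, then
\[
g_l=\sum_{\epsilon\in\F_2^k}\ \prod_{b\in D}\big(\epsilon_1\xi_1^{2^b}+\cdots+\epsilon_k\xi_k^{2^b}\big)=\sum_{\theta}\prod_{b\in D}\xi_{\theta(b)}^{2^b},
\]
where $\theta$ runs over the surjections $D\to[1,k]$. Different $\theta$ give different monomials, so $g_l\neq0$ exactly when $S_2(l)\geq k$. In particular, $g_{2i+1}\neq0$ exactly when $i$ is dense.

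The $l$-th power sum of the Stiefel--Whitney roots of $V$ is $\sigma_l=\sum_{\nu=1}^Ng_l(\xi^{(\nu)})$, where $\xi^{(\nu)}$ is the $\nu$-th group of variables. We have $\sigma_1=0$, $\sigma_{2l}=\sigma_l^2$, and Newton's formula
\[
w_{2i+1}=\sigma_{2i+1}+\sum_{l=1}^{2i}\sigma_lw_{2i+1-l}.
\]
By induction, $w_{2i+1}\equiv\sigma_{2i+1}$ modulo $\mathfrak a_{i-1}$, and $\mathfrak a_i=(\sigma_3,\sigma_5,\ldots,\sigma_{2i+1})$. It remains to show that the $\sigma_{2i+1}$ with $i\leq d$ dense form a regular sequence. Let $r\leq d$ be their number. We may assume $r\geq1$, and we work over $\bar\F_2$.

For these $i$, the differentials $dg_{2i+1}$ are nonzero by Euler's formula. They have different degrees, so they are linearly independent over $\bar\F_2$. Thus for each $\alpha=(\alpha_i)\in\mathbb P^{r-1}$, the zero locus $Z_\alpha\subset\mathbb A^k$ of $\sum\alpha_i\,dg_{2i+1}$ has dimension at most $k-1$. The locus in $\mathbb A^{kN}$ where the $d\sigma_{2i+1}$ are linearly dependent is $\bigcup_\alpha Z_\alpha^N$. Its codimension is at least $N-r+1>r$. A component of the common zero set of the $\sigma_{2i+1}$ has codimension at most $r$, so it is not contained in this locus. By the Jacobian criterion its codimension is exactly $r$. Since the polynomials are homogeneous, they form a regular sequence in any order.
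\end{proof}

Recall that $\varphi_m$ is bijective in degrees $\leq d$. Let $T\subset\hat R$ be the graded submodule of the elements $z$ of degree $\leq d$ such that $\varphi_m(z)$ lies in the image of $H^*_G(Y;\Lambda)\to H^*(Y;\Lambda)$.

\begin{lemma}\label{lem:modtwo}
If $z\in T$ and $i$ is dense, then the coefficient of the monomial $x_i$ in $z$ lies in $2\Lambda$.
\end{lemma}
\begin{proof}
Consider the Serre spectral sequence of $\pi:Y\times_GEG\to BG$ with coefficients in $\F_2$. We first check that $e_i$ transgresses to $w_{2i+1}$ for $1\leq i<m$. Taking real parts identifies $E$ with $\pi^*V$ as a real bundle, so $c_i(E^*)$ reduces to $\pi^*w_{2i}$. Choose a normalized integral cochain $w$ on $BG$ whose reduction represents $w_{2i}$, and write its coboundary as $2w'$. Then $w'$ reduces to a representative of $Sq^1w_{2i}=w_{2i+1}$. Choose a cocycle $c$ representing $c_i(E^*)$ with $c\equiv\pi^*w$ modulo $2$. The cochain $(c-\pi^*w)/2$ has coboundary $-\pi^*w'$, and its restriction to the fiber represents $e_i$. This proves the claim.

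We now show by induction that, for $1\leq i\leq d+1$, the page $E_{2i+1}$ is a free $H/\mathfrak a_{i-1}$-module on those $e(M)$, $M\subset[1,m-1]$, for which $M$ has no dense element less than $i$. The differentials of even index vanish, since $Y$ has no odd cohomology. This gives the case $i=1$. Let $i\leq d$. The differential on $E_{2i+1}$ is an $H$-linear derivation. It kills $e_l$ for $l>i$ by transgressivity, it kills $e_l$ for sparse $l<i$ for degree reasons, and it takes $e_i$ to $w_{2i+1}$. If $i$ is sparse, then it is zero and $\mathfrak a_i=\mathfrak a_{i-1}$, by Lemma \ref{lem:regular}. If $i$ is dense, then $w_{2i+1}$ is not a zero divisor, so the homology is free over $H/\mathfrak a_i$ on those basis elements with $i\notin M$. This completes the induction.

Hence, in cohomological degrees $\leq2d$, the image of $H_G^*(Y;\F_2)\to H^*(Y;\F_2)$ lies in the span of the $e(M)$ with $M\subset A$. The lemma now follows from \eqref{eq:phi}.
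\end{proof}

The next step converts this information modulo $2$ into the exact integral answer.

\begin{proposition}\label{prop:generic}
For all $k,n\geq2$, there are a field $K\supset\C$ and a $2n$-dimensional form $q\in I^k(K)$ whose ring of rational classes is $\varphi_n(R_k)$.
\end{proposition}
\begin{proof}
Take $d=\binom n2$ in the construction above. Put $G'=G^{d+1}$, $V'=V^{\oplus(d+1)}$ and $m'=(d+1)m$. The direct sum of subspaces defines a $G'$-equivariant map $Y^{d+1}\to Y'$, where $Y'$ is a component of the maximal orthogonal grassmannian of $V'\otimes\C$.

\medskip
\noindent{\it Step 1. If $z\in\hat R$ has degree $\leq d$ and $\varphi_{m'}(z)$ comes from $H^*_{G'}(Y';\Lambda)$, then $z\in R_k$.}

Since $N_j$ is additive, the pullback to $Y^{d+1}$ corresponds to the ring homomorphism
\[
\Delta:\hat R\to\hat R^{\otimes(d+1)},\qquad p_j\mapsto\sum1\otimes\cdots\otimes p_j\otimes\cdots\otimes1.
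\]
The space $Y\times_GEG$ has finitely generated homology in each degree. By the split K\"unneth sequence, every class in $H^*_{G'}(Y^{d+1};\Lambda)$ is a sum of cross products and a torsion class. The latter restricts to zero on $Y^{d+1}$. Therefore $\Delta(z)$ lies in the image of $T^{\otimes(d+1)}$.

Write $z=\sum_J\alpha_Jx(J)$. Fix $J$ with $\deg J\leq d$, and let $i_1,\ldots,i_r$ be its dense elements, so that $r\leq d$. Consider the coefficient of
\[
x_{i_1}\otimes\cdots\otimes x_{i_r}\otimes x(J\cap A)\otimes1\otimes\cdots\otimes1
\]
in $\Delta(z)$. It is $\alpha_J$ times a product of multinomial coefficients, one for each variable $p_j$. The exponents of $p_j$ in the different factors have no binary digit in common, so these multinomial coefficients are odd by Kummer's theorem. On the other hand, Lemma \ref{lem:modtwo}, applied in each of the first $r$ factors, shows that the coefficient lies in $2^r\Lambda$. So $\alpha_J\in2^{|J\setminus A|}\Lambda$, and $z\in R_k$ by \eqref{eq:basis}.

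\medskip
\noindent{\it Step 2. A generic sum of Pfister forms.}

Let $G'$ act by sign changes on the affine space $W$ with coordinates $\zeta_{\nu i}$, where $1\leq\nu\leq(d+1)N$ and $1\leq i\leq k$. Put $a_{\nu i}=\zeta_{\nu i}^2$ and $F=\C(W)^{G'}=\C(a_{\nu i})$. The twist of $V'\otimes\C$ by the $G'$-torsor $\C(W)/F$ is the form
\[
\psi=\perp_{\nu}\ \langle1,a_{\nu1}\rangle\otimes\cdots\otimes\langle1,a_{\nu k}\rangle\in I^k(F),
\]
and the twist of $Y'$ is $X_\psi$. By homotopy invariance and localization for equivariant Chow groups \cite{EG}, the map
\[
\CH_{G'}(Y')=\CH_{G'}(Y'\times W)\to\CH(X_\psi)
\]
is surjective. Its composite with the restriction to $\CH((X_\psi)_{\C(W)})=\CH(Y')$ is the map which forgets the action. Applying the equivariant cycle class map, we see that every rational class for $\psi$ comes from $H^*_{G'}(Y';\Lambda)$. By Step 1, the rational classes of codimension $\leq d$ lie in $\varphi_{m'}(R_k)$.

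\medskip
\noindent{\it Step 3. Passage to dimension $2n$.}

We have $m'>n\geq2$. Let $Z$ be the variety of totally isotropic subspaces of $\psi$ of dimension $m'-n$. Let $K=F(Z)$, and let $U$ be the subspace given by the generic point. The form $q$ induced on $U^\perp/U$ has dimension $2n$ and is Witt equivalent to $\psi_K$, so $q\in I^k(K)$.

Let $P\to X_\psi$ be the Grassmann bundle of subspaces of dimension $m'-n$ in $E$. The generic fiber of $P\to Z$ is $X_q$, so $\CH(P)\to\CH(X_q)$ is surjective. The ring $\CH(P)$ is generated by $\CH(X_\psi)$ and the Chern classes of the tautological subbundle, which is trivial on this fiber. Hence $\CH(X_\psi)\to\CH(X_q)$ is surjective. The tautological bundle of $X_\psi$ pulls back to an extension of that of $X_q$ by a trivial bundle. So over $\bar K$ the pullback takes $\varphi_{m'}(z)$ to $\varphi_n(z)$ for all $z\in\hat R$. Since $\dim X_q=d$, Step 2 shows that all rational classes for $q$ lie in $\varphi_n(R_k)$. The opposite inclusion is Proposition \ref{prop:rational}.
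\end{proof}

\subsection{The torsion index}

\begin{corollary}\label{cor:exact}
For all $k,n\geq2$,
\[
\tau_2(I^k_{2n})=\min_{z\in R_k}v_2\Big(\int\varphi_n(z)\Big)=n-1-\max_{\deg J=\binom n2}\big(|J\cap A|-v_2(\gamma_J)\big).
\]
In particular, formula \eqref{eq:exact} holds.
\end{corollary}
\begin{proof}
The variety $X_q$ has a point over an extension exactly when $q$ is hyperbolic there. So $\ind(q)$ generates the group of degrees of rational $0$-cycles. The first equality now follows from Propositions \ref{prop:rational} and \ref{prop:generic}. The second follows by evaluating on the basis \eqref{eq:basis} with Lemma \ref{lem:degree}. The same lemma and \eqref{eq:digits} give \eqref{eq:exact}.
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that $c(M)$ has an odd coefficient in $y(J)$ for some $M\subset[1,n-1]$. Then $\tau_2(I^k_{2n})\leq n-1-|J\cap A|$.
\end{corollary}
\begin{proof}
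Let $z=y(J)\,c([1,n-1]\setminus M)$. By Lemma \ref{lem:Rtwo}, the coefficient of $c([1,n-1])$ in $z$ is odd, so $v_2(\int\varphi_n(z))=n-1$. But $2^{-|J\cap A|}z\in R_k$.
\end{proof}

For the rest of this section let $k\geq3$. For an integer $u\geq1$, let
\[
\mu(u)=\sum_{i=1}^{k-2}\binom ui\quad\text{and}\quad\omega(u)=\sum_{i=0}^{k-3}\binom{u-1}i
\]
be the number of sparse integers, respectively of odd sparse integers, less than $2^u$. Put
\[
\Phi(u)=\mu(u)+\omega(u)\big(u-\log_2\omega(u)\big).
\]

\begin{proposition}\label{prop:bounds}
Let $2^s\leq n<2^{s+1}$ with $s\geq3$. Then
\[
\Phi(s-2)-2\omega(s-2)\ \leq\ n-1-\tau_2(I^k_{2n})\ \leq\ \Phi(s+2).
\]
\end{proposition}
\begin{proof}
\noindent{\it The inequality on the right.} Put $u=s+2$ and $\omega=\omega(u)$. As $v_2(\gamma_J)\geq0$, it suffices by Corollary \ref{cor:exact} to prove $|J\cap A|\leq\Phi(u)$ when $\gamma_J\neq0$. Write $x(J)=\prod p_j^{a_j}$. By \eqref{eq:vanish}, $a_j=0$ for $j\geq2^u$. In the following sums, $j$ runs over the $\omega$ odd sparse integers less than $2^u$. We have
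\[
\sum_jj(a_j+1)\leq\binom n2+2^{2u-2}\leq2^{2u}.
\]
Using $S_2(a)\leq\log_2(a+1)$ and the concavity of the logarithm, we get
\begin{align*}
|J\cap A|=\sum_jS_2(a_j)&\leq\sum_j\log_2\big(j(a_j+1)\big)-\sum_j\log_2j\\
&\leq\omega\cdot(u-\log_2\omega)+\sum_j(u-\log_2j).
\end{align*}
There are $\lceil u-\log_2j\rceil$ integers less than $2^u$ with odd part $j$. So the last sum is at most $\mu(u)$.

\medskip
\noindent{\it The inequality on the left.} Now put $u=s-2$, $\omega=\omega(u)$ and $\kappa=3\cdot2^{u-1}$. Let
\[
\Sigma=A\cap[\,2^{u+2},\ 2^{u+2}+2^{u-1}-1\,].
\]
Then $|\Sigma|=\omega\leq2^{u-1}$, so $w=\lfloor u-1-\log_2\omega\rfloor$ is nonnegative. List the elements of $\Sigma$, each repeated $2^w-1$ times, as $m_1\leq\cdots\leq m_h$. Here $h=(2^w-1)\omega<2^{u-1}$. Put $a_\nu=2^{u+1}-\nu$ and $b_\nu=m_\nu-a_\nu$. Then
\[
\kappa<a_h<\cdots<a_1<b_1<\cdots<b_h<2\kappa<n.
\]
Let $M$ be the set of all the $a_\nu$ and $b_\nu$. The integers in $(2\kappa,4\kappa]$ have pairwise different odd parts, and $\Sigma$ lies in this interval. So the decomposition of $M$ into the pairs $\{a_\nu,b_\nu\}$ has weight
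\[
\prod_{i\in\Sigma}t_i^{2^w-1}=t(J_1),\qquad J_1=\{\,2^bi\mid i\in\Sigma,\ 0\leq b<w\,\},
\]
and $J_1$ consists of $w\omega$ sparse integers greater than $\kappa$.

We claim that no other decomposition of $M$ has this weight. A decomposition is the same as an involution $\sigma$ of $M$. Since $t_a^2=t_{2a}$, the square of its weight is $\prod_{a\in M}t_{a+\sigma(a)}$. All the indices here lie in $(2\kappa,4\kappa]$, so the weight determines the multiset of the numbers $a+\sigma(a)$. It therefore determines $\sum(a+\sigma(a))^2$, and hence $\sum a\sigma(a)$. By the rearrangement inequality, the order-reversing permutation is the unique permutation of $M$ which minimizes $\sum a\sigma(a)$. This permutation is our decomposition, and the claim follows.

By Lemma \ref{lem:decomp}, $c(M)$ has an odd coefficient in $y(J_1)$. By Corollary \ref{cor:initial}, $y([1,\kappa])\equiv c([1,\kappa])$. So $c([1,\kappa]\cup M)$ has an odd coefficient in $y([1,\kappa]\cup J_1)$. As $\kappa>2^u$, Corollary \ref{cor:criterion} gives
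\[
n-1-\tau_2(I^k_{2n})\geq\mu(u)+w\omega\geq\Phi(u)-2\omega.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:asymptotic}
Formula \eqref{eq:asymptotic} holds for every $k\geq3$.
\end{corollary}
\begin{proof}
We have
\[
\mu(u)=\frac{u^{k-2}}{(k-2)!}\big(1+O(1/u)\big),\qquad \omega(u)=\frac{u^{k-3}}{(k-3)!}\big(1+O(1/u)\big).
\]
So $\log_2\omega(u)=(k-3)\log_2u+O(1)$. For $u=L+O(1)$ this gives $\omega(u)=O(L^{k-3})$ and
\[
\Phi(u)=\frac{k-1}{(k-2)!}\,L^{k-2}-\frac{k-3}{(k-3)!}\,L^{k-3}\log_2L+O(L^{k-3}).
\]
Now apply Proposition \ref{prop:bounds}.
\end{proof}

\appendix
\section{Forms of dimension less than $2^{k+1}$}

Let $k,n\geq2$. Put $J_0=A\cap[1,n-1]$, and let $h=n-1-|J_0|$ be the number of dense integers less than $n$. We start with bounds which hold for all $k$ and $n$.

\begin{lemma}\label{lem:half}
We have $h/2\leq\tau_2(I^k_{2n})\leq h$. If $\tau_2(I^k_{2n})=h/2$, then $[1,n-1]\setminus A$ has a decomposition all of whose blocks have sparse degree.
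\end{lemma}
\begin{proof}
By \eqref{eq:phi}, $\int\varphi_n(x([1,n-1]))$ is odd. Since $2^hx([1,n-1])\in R_k$, this gives the upper bound.

Let $J$ realize the maximum in Corollary \ref{cor:exact}, and write $\tau_2=\tau_2(I^k_{2n})$. Let $l$ be the number of sparse elements of $J$ which are $\geq n$. Then
\[
\tau_2=n-1-|J\cap A|+v_2(\gamma_J)=h+|J_0\setminus J|-l+v_2(\gamma_J).
\]
On the other hand, $\tau_2$ is the valuation of $2^{|J\setminus A|}\int\varphi_n(x(J))$, and $\varphi_n(x_i)$ is divisible by $2$ for $i\geq n$ by \eqref{eq:phi}. So $\tau_2\geq|J\setminus A|+l$. Adding the two relations, we get
\[
2\tau_2\geq h+|J\setminus A|+|J_0\setminus J|+v_2(\gamma_J)\geq h.
\]
If $2\tau_2=h$, then $J_0\subset J\subset A$ and $\gamma_J$ is odd. In the case $n<2^k$ we deduce the last assertion as follows. The two smallest dense integers are $2^{k-1}-1$ and $3\cdot2^{k-2}-1$, and their sum is at least $2^k-1\geq n$. So Corollary \ref{cor:initial} gives
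\begin{equation}\label{eq:Jzero}
y(J_0)\equiv c(J_0)\pmod{2R_2}\qquad(n<2^k).
\end{equation}
Hence $c([1,n-1]\setminus A)$ has an odd coefficient in $y(J\setminus J_0)$, and Lemma \ref{lem:decomp} provides the decomposition.

For general $n$, work in the ring $\F_2[c_1,\ldots,c_{n-1}]/(c_i^2)$, graded by the number of factors. There $y_i$ is $c_i$ plus terms with at least two factors for $i<n$, and all terms of $y_i$ have at least two factors for $i\geq n$. The equality $2\tau_2=h$ forces $l=h/2$, so that $|J_0|+2l=n-1$. Thus only the terms $c_i$ of the $y_i$ with $i\in J_0$ contribute to $\gamma_J$ modulo $2$. Again $c([1,n-1]\setminus A)$ has an odd coefficient in $y(J\setminus J_0)$.
\end{proof}

The dense integers less than $2^k-1$ are
\[
\beta_i=2^k-1-2^i\qquad(0\leq i\leq k-1).
\]
So for $n<2^k$ we have $h\leq k$, and the dense integers less than $n$ are $\beta_{k-h},\ldots,\beta_{k-1}$. In dimension $2n=2^{k+1}-2^{k+1-h}$, the number $h$ is the same as in Theorem \ref{thm:small}.

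\begin{corollary}\label{cor:small}
Let $n<2^k$. Then $\tau_2(I^k_{2n})$ equals $\lceil h/2\rceil$ if $h<k$, and $\lfloor k/2\rfloor+1$ if $h=k$.
\end{corollary}
\begin{proof}
There are $h'=\min(h,k-1)$ integers $\beta_i<n$ with $i\geq1$. Form $\lfloor h'/2\rfloor$ disjoint pairs of them. Let $M$ be the union of these pairs and $J_1$ the set of their degrees. For distinct $i,i'\geq1$, the sum
\[
\beta_i+\beta_{i'}=(2^{k+1}-2)-2^i-2^{i'}
\]
has $k-2$ binary ones, lies in $[2^k,2^{k+1}-1]$, and determines $\{i,i'\}$. So these sums are sparse and have pairwise different odd parts. A decomposition of $M$ of weight $t(J_1)$ has no one-element block, because the elements of $M$ are dense. Hence it is the chosen decomposition. By Lemma \ref{lem:decomp} and \eqref{eq:Jzero}, $c(J_0\cup M)$ has an odd coefficient in $y(J_0\cup J_1)$. Corollary \ref{cor:criterion} gives
\[
\tau_2(I^k_{2n})\leq h-\lfloor h'/2\rfloor,
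\]
and the right side is the asserted value.

This agrees with the lower bound $\lceil h/2\rceil$ of Lemma \ref{lem:half} unless $h=k$ is even. In that case we must exclude the value $k/2$. The integer $\beta_0<n$ is dense. So is $\beta_0+\beta_i=2^{k+1}-3-2^i$, which has $k$ binary ones for $i=1$ and $k-1$ for $2\leq i\leq k-1$. Thus $\beta_0$ lies in no block of sparse degree, and the last assertion of Lemma \ref{lem:half} completes the proof.
\end{proof}

\begin{remark}\label{rmk:rost}
Let $K/F$ be a quadratic \'etale algebra, and let $s:K\to F$ be a nonzero linear map with $s(1)=0$. If $\langle1\rangle\perp\pi'$ is a $k$-fold Pfister form over $K$, then the transfer $s_*(\pi')$ lies in $I^k(F)$ and has dimension $2^{k+1}-2$. Rost \cite{Rost} showed that every $14$-dimensional form in $I^3$ is similar to such a transfer.

These transfers have index dividing $4$. Indeed, after an extension of degree at most $2$ the transfer is isotropic, so $\pi'$ takes a value $a\in F$ on a nonzero vector. If $a\neq0$, then adjoining $\sqrt{-a}$ splits the Pfister form. If $a=0$, then the Pfister form is split over one field factor of $K$, and a quadratic extension splits it over the other factor, if there is one. In both cases the transfer becomes hyperbolic.

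By Theorem \ref{thm:small}, for every $k\geq4$ there is a form in $I^k$ of dimension $2^{k+1}-2$ whose index is at least $8$. It is not similar to a transfer of this kind, even over an extension of odd degree.
\end{remark}

\end{document}
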